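\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\sclp}[1]{\langle#1\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of Weyl asymptotics]{A short proof of the Weyl asymptotics for functional-difference operators for mirror curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Laptev, Schimmer and Takhtajan on the eigenvalues of the quantized mirror curves $H(\zeta)=U+U^{-1}+V+\zeta V^{-1}$ and $H_{m,n}=U+V+q^{-mn}U^{-m}V^{-n}$. By the Cauchy--Schwarz and Markov inequalities, the coherent state expectation of a spectral projection differs from the indicator function of a polygon by an error that decays exponentially away from the boundary. Integrating this estimate gives the discreteness of the spectrum and the Weyl law at once. The asymptotics of the Riesz mean, with remainder $O(\lambda\log\lambda)$, and the trace class property of the inverses follow.
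\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $b>0$, put $q=\e^{\ii\pi b^2}$, and write $\widehat\psi(k)=\int_\R\e^{-2\pi\ii kx}\psi(x)\dd x$. The Weyl operators $U$ and $V$ are the positive self-adjoint operators on $L^2(\R)$ given on their maximal domains by
\[
\widehat{U\psi}(k)=\e^{-2\pi bk}\widehat\psi(k),\qquad (V\psi)(x)=\e^{2\pi bx}\psi(x).
\]
Let $\DD$ be the dense subspace spanned by the entire functions $p(x)\e^{-x^2+cx}$, with $p$ a polynomial and $c\in\C$. For $\psi\in\DD$ and $s\in\R$ we have
\begin{equation}\label{eq:powers}
(U^s\psi)(x)=\psi(x+\ii sb),\qquad (V^s\psi)(x)=\e^{2\pi bsx}\psi(x),
\end{equation}
the first formula by Fourier inversion. Thus $U^s$ and $V^s$ map $\DD$ bijectively onto itself, and $UV=q^2VU$ on $\DD$.

Laurent polynomials in $U$ and $V$ arise when the mirror curve of a toric Calabi--Yau threefold is quantized \cite{ADKMV,GHM}. The local geometries over $\mathbb P^1\times\mathbb P^1$ and $\mathbb P(1,m,n)$ lead to
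\begin{align*}
H(\zeta)&=U+U^{-1}+V+\zeta V^{-1}, &&\zeta>0,\\
H_{m,n}&=U+V+q^{-mn}U^{-m}V^{-n}, &&m,n\in\N.
\end{align*}
In the limiting case $\zeta=0$ the spectrum is absolutely continuous \cite{TF}. For $\zeta>0$ and $m,n\ge1$, Grassi, Hatsuda and Mari\~no \cite{GHM} predicted that the inverses belong to the trace class. Kashaev and Mari\~no \cite{KM} confirmed this by means of the quantum dilogarithm.

The growth of the eigenvalues $\lambda_j$ was determined by Laptev, Schimmer and Takhtajan \cite[Theorems 2.2 and 3.1]{LST}. They proved that
\begin{equation}\label{eq:riesz}
\sum_{j\ge1}(\lambda-\lambda_j)_+=\kappa\,\lambda\log^2\lambda+O(\lambda\log\lambda)\quad\text{as}\quad\lambda\to\infty,
\end{equation}
where
\[
\kappa=\frac1{(\pi b)^2}\quad\text{for }H(\zeta),\qquad
\kappa=\frac{(m+n+1)^2}{2mn\,(2\pi b)^2}\quad\text{for }H_{m,n}.
\]
Their method goes back to Berezin \cite{Berezin}, Lieb \cite{Lieb} and Laptev \cite{Laptev}. Discreteness of the spectrum is shown separately, by the Birman--Schwinger principle and, for $H_{m,n}$, a comparison argument. The quadratic form is written as an integral over coherent states, which requires finding its contravariant symbol. Jensen's inequality then places the Riesz mean between two phase space integrals, and these are analysed quadrant by quadrant. A Tauberian step yields the leading term of the counting function $N(\lambda)$. The later papers \cite{LST2,Qiu,Cardona} also proceed through this pair of bounds for the Riesz mean.

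The purpose of this note is to prove \eqref{eq:riesz}, for all values of the parameters, by a shorter route. We show directly that
\begin{equation}\label{eq:count}
N(\lambda)=\kappa\log^2\lambda+O(\log\lambda)\quad\text{as}\quad\lambda\to\infty,
\end{equation}
without knowing in advance that the spectrum is discrete. The main step is to keep, at each point of phase space, only the term of the operator that is largest there. A single term is trivial to invert, and one application of the Cauchy--Schwarz inequality then bounds the spectral projection at that point. No compactness argument, contravariant symbol or Tauberian step is needed, and $\kappa$ appears as the area of a square or of a right triangle. The results are stated in Theorems \ref{th:H} and \ref{th:G}. Their proofs use only Plancherel's theorem, the spectral theorem and the definition of the Friedrichs extension.

Several ingredients are borrowed. The use of coherent states for these operators is due to \cite{LST}, and our lower bound is the argument of \cite[Sect.~2.3]{LST} with Markov's inequality in place of Jensen's. The upper bound is a form of the classical fact that $H\ge A>0$ implies $H^{-1}\le A^{-1}$; positive terms are discarded in the same spirit in \cite{KM}, to reduce other mirror curves to $H_{m,n}$. The polygons occur in the semiclassical discussion of \cite{GHM}. Comparing the coherent state density of a projection with an indicator function is also familiar in time-frequency analysis \cite{AGR}.

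\section{The Operator $H(\zeta)$}\label{sec:H}

As in \cite{LST}, $H(\zeta)$ denotes the Friedrichs extension of the non-negative operator $U+U^{-1}+V+\zeta V^{-1}$, defined on the intersection of the domains of its four terms. For $\lambda>0$ let $E_\lambda$ be its spectral projection for the interval $[0,\lambda)$, and let $N(\lambda)\le\infty$ be the rank of $E_\lambda$.

\begin{theorem}\label{th:H}
Let $b,\zeta>0$. The spectrum of $H(\zeta)$ consists of eigenvalues $0<\lambda_1\le\lambda_2\le\dots$ of finite multiplicity that tend to infinity. They satisfy \eqref{eq:riesz} and \eqref{eq:count} with $\kappa=(\pi b)^{-2}$.
\end{theorem}

Since $\sum_j\lambda_j^{-1}=\int_{\lambda_1}^\infty N(\mu)\mu^{-2}\dd\mu$, the theorem has the following consequence.

\begin{corollary}\label{cor:H}
We have $N(\lambda)/\log^2\lambda\to(\pi b)^{-2}$ as $\lambda\to\infty$, and $H(\zeta)^{-1}$ belongs to the trace class.
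\end{corollary}

\begin{remark}
The remainder in \eqref{eq:count} is not stated in \cite{LST}, but it can be deduced from \eqref{eq:riesz}, because the Riesz mean $R$ satisfies $R(\lambda)\le\lambda N(\lambda)\le R(2\lambda)-R(\lambda)$. The contribution here is the proof.
\end{remark}

We set up the proof so that it applies to $H_{m,n}$ without change.

\subsection{The Coherent State Representation of $N(\lambda)$}\label{subsec:coherent}

For $z=(k,y)\in\R^2$ define the unitary operator
\[
(T_z\psi)(x)=\e^{2\pi\ii kx}\psi(x-y).
\]
It preserves $\DD$, and \eqref{eq:powers} shows that on $\DD$
\begin{equation}\label{eq:cov}
U^sT_z=\e^{-2\pi bsk}\,T_zU^s,\qquad V^sT_z=\e^{2\pi bsy}\,T_zV^s.
\end{equation}

All we shall use about $H=H(\zeta)$ is that it is the Friedrichs extension of a finite sum $\sum_\nu A_\nu$, defined on a subspace $\DD_0\supset\DD$, with the following properties.
\begin{enumerate}
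\item[(a)] Each $A_\nu$ is symmetric and non-negative on $\DD_0$, and maps $\DD$ bijectively onto itself.
\item[(b)] There are real linear forms $\ell_\nu$ on $\R^2$ with $A_\nu T_z=\e^{\ell_\nu(z)}T_zA_\nu$ on $\DD$.
\item[(c)] The function $h=\max_\nu\ell_\nu$ is non-negative, and the set $\{h<1\}$ has finite area $\kappa$.
\end{enumerate}
For the terms $U$, $U^{-1}$, $V$, $\zeta V^{-1}$, property (a) is clear. By \eqref{eq:cov}, property (b) holds with the forms $-2\pi bk$, $2\pi bk$, $2\pi by$, $-2\pi by$. Hence $h(z)=2\pi b\max(|k|,|y|)$, the set $\{h<1\}$ is a square of side $1/(\pi b)$, and (c) holds with $\kappa=(\pi b)^{-2}$.

Let $g(x)=(2/\pi)^{1/4}\e^{-x^2}$. The coherent states $g_z=T_zg$ are unit vectors in $\DD$. Plancherel's theorem in the variable $k$ gives, for every $\psi\in L^2(\R)$,
\begin{equation}\label{eq:planch}
\int_{\R^2}|\sclp{\psi,g_z}|^2\dd z=\iint_{\R^2}|\psi(x)|^2g(x-y)^2\dd x\dd y=\|\psi\|^2.
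\end{equation}
Summing over an orthonormal basis of the range of $E_\lambda$, finite or not, we obtain
\begin{equation}\label{eq:trace}
N(\lambda)=\int_{\R^2}\rho_\lambda(z)\dd z,\qquad\text{where}\quad\rho_\lambda(z)=\|E_\lambda g_z\|^2\in[0,1].
\end{equation}

Write $A_\nu^{-1}$ for the inverse of $A_\nu$ on $\DD$. Property (b) gives $A_\nu^{\pm1}g_z=\e^{\pm\ell_\nu(z)}T_zA_\nu^{\pm1}g$, and therefore
\begin{equation}\label{eq:expect}
\sclp{A_\nu^{\pm1}g_z,g_z}=\e^{\pm\ell_\nu(z)}\sclp{A_\nu^{\pm1}g,g}.
\end{equation}
The numbers $\sclp{A_\nu^{\pm1}g,g}$ are non-negative by (a). Their values play no role, and we put
\[
C=\sum_\nu\big(\sclp{A_\nu g,g}+\sclp{A_\nu^{-1}g,g}\big).
\]

\subsection{Deriving a Pointwise Upper Bound}\label{subsec:upper}

Fix $z$, choose $\nu$ with $\ell_\nu(z)=h(z)$, and let $\varphi=A_\nu^{-1}g_z\in\DD$. For $\psi\in\DD_0$, the Cauchy--Schwarz inequality for the non-negative form of $A_\nu$ gives
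\[
|\sclp{\psi,g_z}|^2=|\sclp{A_\nu\psi,\varphi}|^2\le\sclp{A_\nu\psi,\psi}\,\sclp{A_\nu\varphi,\varphi}.
\]
The first factor is at most $\sclp{H\psi,\psi}$ by (a). The second equals $\sclp{g_z,A_\nu^{-1}g_z}$, which is at most $C\e^{-h(z)}$ by \eqref{eq:expect}. Thus
\begin{equation}\label{eq:key}
|\sclp{\psi,g_z}|^2\le C\e^{-h(z)}\sclp{H\psi,\psi}.
\end{equation}
This extends to every $\psi$ in the domain of $H$. Indeed, by the definition of the Friedrichs extension there are $\psi_l\in\DD_0$ with $\psi_l\to\psi$ and $\sclp{H\psi_l,\psi_l}\to\sclp{H\psi,\psi}$.

Now take $\psi=E_\lambda g_z$. Then $\sclp{\psi,g_z}=\rho_\lambda(z)$ and $\sclp{H\psi,\psi}\le\lambda\rho_\lambda(z)$, so \eqref{eq:key} yields
\begin{equation}\label{eq:upper}
\rho_\lambda(z)\le C\lambda\,\e^{-h(z)}.
\end{equation}

\subsection{Deriving a Pointwise Lower Bound}\label{subsec:lower}

Markov's inequality for the spectral measure of $H\ge0$ in the state $g_z$ reads $\lambda(1-\rho_\lambda(z))\le\sclp{Hg_z,g_z}$. By \eqref{eq:expect}, the right-hand side equals $\sum_\nu\e^{\ell_\nu(z)}\sclp{A_\nu g,g}\le C\e^{h(z)}$. Hence
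\begin{equation}\label{eq:lower}
1-\rho_\lambda(z)\le C\lambda^{-1}\e^{h(z)}.
\end{equation}

\subsection{The Number of Eigenvalues and the Riesz Mean}\label{subsec:N}

Let $\lambda\ge1$ and $L=\log\lambda$. Using \eqref{eq:lower} where $h<L$ and \eqref{eq:upper} where $h\ge L$, we find
\[
\big|\rho_\lambda(z)-\mathbf 1_{\{h<L\}}(z)\big|\le C\e^{-|h(z)-L|}\qquad\text{for all }z\in\R^2.
\]
By (c) and the homogeneity of $h$, the set $\{h<t\}$ has area $\kappa t^2$ for every $t\ge0$. Integrating over $z$ and using \eqref{eq:trace}, we therefore get
\begin{equation}\label{eq:final}
\big|N(\lambda)-\kappa L^2\big|\le C\int_0^\infty\e^{-|t-L|}\,2\kappa t\dd t=2C\kappa\,\big(2L+\e^{-L}\big).
\end{equation}
This proves \eqref{eq:count}.

In particular, every $E_\lambda$ has finite rank. As $L^2(\R)$ is infinite-dimensional, the spectrum of $H$ is an infinite sequence of eigenvalues of finite multiplicity that tend to infinity. If $H\psi=0$, then $\psi=0$ by \eqref{eq:key} and \eqref{eq:planch}, so $\lambda_1>0$. Finally, $N$ is bounded on $(0,1]$, and \eqref{eq:final} gives
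\begin{align*}
\sum_{j\ge1}(\lambda-\lambda_j)_+=\int_0^\lambda N(\mu)\dd\mu
&=\kappa\int_1^\lambda\log^2\mu\dd\mu+O(\lambda\log\lambda)\\
&=\kappa\,\lambda\log^2\lambda+O(\lambda\log\lambda).
\end{align*}
This is \eqref{eq:riesz}, and Theorem \ref{th:H} is proved. \qed

\section{The Operator $H_{m,n}$}\label{sec:G}

By \eqref{eq:powers}, the operators $q^{-mn}U^{-m}V^{-n}$ and $V^{-n/2}U^{-m}V^{-n/2}$ both send $\psi\in\DD$ to the function $q^{mn}\e^{-2\pi bnx}\psi(x-\ii mb)$. On $\DD$ we thus have $H_{m,n}=A_1+A_2+A_3$, where
\[
A_1=U,\qquad A_2=V,\qquad A_3=V^{-n/2}U^{-m}V^{-n/2}.
\]
All three terms are symmetric and non-negative, the last one because $\sclp{A_3\psi,\psi}=\|U^{-m/2}V^{-n/2}\psi\|^2$. Following \cite{LST}, we let $H_{m,n}$ stand for the Friedrichs extension from $\DD$. The counting function $N(\lambda)$ now refers to this operator.

\begin{theorem}\label{th:G}
Let $b>0$ and $m,n\in\N$. The spectrum of $H_{m,n}$ consists of eigenvalues $0<\lambda_1\le\lambda_2\le\dots$ of finite multiplicity that tend to infinity. They satisfy \eqref{eq:riesz} and \eqref{eq:count} with
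\[
\kappa=\frac{c_{m,n}}{(2\pi b)^2},\qquad c_{m,n}=\frac{(m+n+1)^2}{2mn}.
\]
\end{theorem}

The formula preceding Corollary \ref{cor:H} again gives the following.

\begin{corollary}\label{cor:G}
We have $N(\lambda)/\log^2\lambda\to c_{m,n}/(2\pi b)^2$ as $\lambda\to\infty$, and $H_{m,n}^{-1}$ belongs to the trace class.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{th:G}]
By Sect.~\ref{subsec:coherent}--\ref{subsec:N} it suffices to verify (a)--(c) with $\DD_0=\DD$. Each $A_\nu$ is a product of bijections of $\DD$, which completes the check of (a). In the coordinates $(u,v)=2\pi b\,(k,y)$, formula \eqref{eq:cov} gives (b) with
\[
\ell_1=-u,\qquad \ell_2=v,\qquad \ell_3=mu-nv.
\]
Since $m\ell_1+n\ell_2+\ell_3=0$, we have $h\ge0$. The set $\{h<1\}$ is given by $u>-1$, $v<1$, $mu-nv<1$. It is the right triangle with vertices
\[
(-1,1),\qquad\Big(\frac{n+1}{m},\,1\Big),\qquad\Big(-1,\,-\frac{m+1}{n}\Big).
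\]
Its legs have lengths $(m+n+1)/m$ and $(m+n+1)/n$, so its area in the $(u,v)$-plane is $c_{m,n}$. Hence (c) holds with $\kappa=c_{m,n}/(2\pi b)^2$.
\end{proof}

\begin{remark}
The proof covers other mirror curves as well. Take finitely many terms $A_\nu=a_\nu V^{t_\nu/2}U^{s_\nu}V^{t_\nu/2}$ on $\DD$, with $a_\nu>0$, such that the convex hull of the points $(s_\nu,t_\nu)\in\R^2$ contains the origin in its interior. Then (a) and (b) hold as above, with $\ell_\nu=2\pi b(t_\nu y-s_\nu k)$. The condition on the convex hull gives $h(z)\ge c|z|$ for some $c>0$, and so (c) holds too. The Friedrichs extension of $\sum_\nu A_\nu$ therefore satisfies \eqref{eq:riesz} and \eqref{eq:count}, where $(2\pi b)^2\kappa$ is the area of the polar polygon $\{(u,v):s_\nu u+t_\nu v\le1\text{ for all }\nu\}$.
\end{remark}

\end{document}
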